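\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Com}{Com}
\newcommand{\kk}{\Bbbk}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\ract}{\triangleleft}
\newcommand{\lact}{\triangleright}
\newcommand{\Ad}{A^{\circledast}}
\newcommand{\Kup}{\mathcal K^{\uparrow}}
\newcommand{\Kdown}{\mathcal K^{\downarrow}}

\begin{document}

\title[Koszul duality for semidirect products: a short proof]
{A short proof of Koszul duality\\ for semidirect products}
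\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Greenstein and Mazorchuk on Koszul duality
for the semidirect product of a bialgebra and a quadratic module algebra. The duality functors come
from a single commutation relation, and their composites are compared with the identity on the level
of vector spaces. Two of the four original hypotheses on the underlying category of modules are not needed.
\end{abstract}
\maketitle

\section{Introduction}

Koszul algebras were introduced by Priddy~\cite{Pr}. For such an algebra, with semisimple degree zero
part, suitable derived categories of graded modules over the algebra and over its quadratic dual are
equivalent \cite[Theorem~2.12.1]{BGS}. Conversely, the duality functors are equivalences only in the
Koszul case \cite[Theorem~30]{MOS}.

Motivated by Takiff Lie algebras, Greenstein and Mazorchuk~\cite{GM} found a version in which the degree
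zero part is an arbitrary bialgebra~$A_0$. Given a quadratic $A_0$-module algebra~$H$, they consider
graded modules over $A=A_0\ltimes H$ and $\Ad=H^!\rtimes A_0^{\mathrm{cop}}$ whose components lie in a
fixed category~$\cat C$ of $A_0$-modules without extensions. They construct a functor~$F$ from complexes
of injectives over~$A$ to complexes of projectives over~$\Ad$, and a functor~$G$ in the other direction.
Their main result \cite[Theorem~4.5]{GM} says that Koszulity of~$H$ is equivalent to each of
$GF\cong\mathrm{Id}$ and $FG\cong\mathrm{Id}$, and to each of two resolution properties of the objects
of~$\cat C$. Their proof builds two resolution functors on all complexes and equips their socle and top
with actions by contractions. It then identifies $GF$ and $FG$ with the resolution functors, by a
computation on~$\cat C$ and a passage to limits, and finally appeals to the Koszulity of~$H^!$.

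Here we prove the whole theorem (Theorem~\ref{s:main}) without these steps, using three observations.
First, the canonical element of $H_1^*\otimes H_1$ commutes with~$A_0$ in $\Ad\otimes_{A_0}A$. This
one-line computation gives $F$, $G$ and explicit natural maps $\mathrm{Id}\to GF$ and $FG\to\mathrm{Id}$.
Second, the complexes involved are bounded in each internal degree. As a consequence, a morphism between
them is a homotopy equivalence as soon as it is a quasi-isomorphism of complexes of vector spaces, so we
may forget~$A_0$ and use the five lemma. Third, if $GF\cong\mathrm{Id}$, then $GFGX\cong GX$ for
$X\in\cat C$, and taking socles cancels the outer~$G$. This arranges four of the five conditions in a
cycle of implications, so we need not know that $H^!$ or $H^{\mathrm{op}}$ is Koszul when $H$ is. We use
no earlier duality theorem and no result of~\cite{GM}. Of the conditions (I)--(IV) imposed on~$\cat C$
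in \cite[\S2.6]{GM}, we need only (II) and~(IV).

The individual tools have precedents, and our contribution is their arrangement. Over a semisimple base,
the two functors and the natural maps go back to \cite[\S2.12]{BGS}. Our formulas are modelled on
Fl{\o}ystad's tensor--Hom description \cite[\S2]{Fl}, which is the closest earlier argument. The
canonical element is the Koszul twisting cochain, and the link between acyclicity of a twisting cochain
and equivalences of categories is due to Lef\`evre-Hasegawa, see~\cite{Ke}. Positselski exploits
finiteness in each internal degree in \cite[Appendix~A]{P1}, and treats similar functors over a
non-semisimple base ring, for other categories of complexes, in~\cite{P2}. The splitting argument in
Lemma~\ref{s:split} is familiar from tilting theory, cf.\ \cite[Chapter~III]{Ha}.

Section~\ref{S:gen} carries out the reduction to vector spaces. Section~\ref{S:semi} introduces the
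semidirect products and the canonical element. The theorem and its corollary on derived categories are
proved in Section~\ref{S:dual}. Section~\ref{S:ex} illustrates the role of the hypotheses.

\section{Generalities}\label{S:gen}

\subsection{}\label{s:conv}
We work over a field~$\kk$, and $\otimes$ means $\otimes_\kk$. Modules are left modules unless stated
otherwise. For a complex~$M$ of graded modules, $M^j_i$ is the component of homological degree~$j$ and
internal degree~$i$, and $M_i$ is the complex~$M^\bullet_i$. The words \emph{acyclic} and
\emph{quasi-isomorphism} always refer to the underlying complexes of vector spaces.

In this section $A$ and $\Ad$ are any non-negatively graded algebras with the same degree zero
part~$A_0$. Let $\widehat{\cat C}$ be a strictly full abelian subcategory of the category of
$A_0$-modules. Let $\cat C\subset\widehat{\cat C}$ be a strictly full, additive, idempotent split
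subcategory such that, for all $X,X'\in\cat C$ and $r>0$,
\begin{gather}
\Ext^r_{\widehat{\cat C}}(X,X')=0,\label{C1}\tag{C1}\\
\Hom_{A_0}(A_r,X)\in\cat C\quad\text{and}\quad \Ad_r\otimes_{A_0}X\in\cat C.\label{C2}\tag{C2}
\end{gather}
We write $\Gr^-_A\cat C$ for the category of graded $A$-modules $M$ with all $M_i\in\cat C$ and $M_i=0$
for $i\gg0$. Its morphisms are the homomorphisms of degree zero, denoted by~$\hom_A$. The category
$\Gr^+_{\Ad}\cat C$ is defined in the same way, with $i\ll0$. Both are exact categories, with the short
exact sequences of modules whose three terms belong to the category. These sequences split over~$A_0$
by~\eqref{C1}. Put
\[
\cat I=\Inj(\Gr^-_A\cat C),\qquad \cat P=\Proj(\Gr^+_{\Ad}\cat C).
\]
An object of~$\cat C$ is regarded as a complex over either algebra, concentrated in bidegree~$(0,0)$.

\subsection{}\label{s:ind}
For $S\in\Gr^-_{A_0}\cat C$ and $T\in\Gr^+_{A_0}\cat C$, consider the coinduced and the induced module
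\[
\mathsf I^0(S)=\bigoplus_{s,i}\Hom_{A_0}(A_s,S_i),\qquad \mathsf P^0(T)=\Ad\otimes_{A_0}T.
\]
Here $\Hom_{A_0}(A_s,S_i)$ has degree $i-s$, and $A$ acts by $(af)(y)=f(ya)$. Each graded component is a
finite sum, so these modules lie in $\Gr^-_A\cat C$ and $\Gr^+_{\Ad}\cat C$ by~\eqref{C2}. Evaluation
at~$1$ and restriction to $1\otimes T$ give the usual isomorphisms
\begin{equation}\label{eq:frob}
\begin{aligned}
\hom_A(M,\mathsf I^0(S))&\cong\prod\nolimits_i\Hom_{A_0}(M_i,S_i), &&M\in\Gr^-_A\cat C,\\
\hom_{\Ad}(\mathsf P^0(T),N)&\cong\prod\nolimits_i\Hom_{A_0}(T_i,N_i), &&N\in\Gr^+_{\Ad}\cat C.
\end{aligned}
\end{equation}
Hence $\mathsf I^0(S)\in\cat I$ and $\mathsf P^0(T)\in\cat P$. The map $M\to\mathsf I^0(M)$ corresponding
to the identity splits over~$A_0$, so its cokernel lies in $\Gr_A^-\cat C$. Thus there are enough
injectives, and each of them is a direct summand of some~$\mathsf I^0(S)$. The map
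$\mathsf P^0(N)\to N$ gives the dual statement for projectives.

\subsection{}\label{s:split}
Let $\Com^\uparrow$ be the category of complexes $M$ over $\Gr^-_A\cat C$, and $\Com^\downarrow$ the
category of complexes $N$ over $\Gr^+_{\Ad}\cat C$, for which there is an integer~$c$ such that
\begin{equation}\label{eq:bounds}
\begin{aligned}
M^j_i&=0\quad\text{unless}\quad j\ge -c\ \text{ and }\ i+j\le c,\\
N^j_i&=0\quad\text{unless}\quad j\le c\ \text{ and }\ i+j\ge -c.
\end{aligned}
\end{equation}
All the complexes $M_i$ and $N_i$ are then bounded, $M_i=0$ for $i>2c$, and $N_i=0$ for $i<-2c$.
Let $\Kup$ be the homotopy category of the complexes in $\Com^\uparrow$ with terms in~$\cat I$, and
$\Kdown$ that of the complexes in $\Com^\downarrow$ with terms in~$\cat P$. These are the categories of
\cite[\S4.2]{GM}.

We shall use a standard fact about complexes $Z$, $J$ over an additive category.
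\begin{itemize}
\item[$(*)$] \emph{If $J$ is bounded below and each complex $\Hom(Z,J^j)$ is acyclic, then every chain map
$g:Z\to J$ is null-homotopic. In particular, if $Z=J$, then $Z$ is contractible.}
\end{itemize}
Indeed, construct a homotopy~$t$ by induction on~$j$. If $g=dt+td$ on~$Z^{j-1}$, then $g-dt:Z^j\to J^j$
is a cycle in $\Hom(Z,J^j)$, so it equals $td$ for some $t:Z^{j+1}\to J^j$.

\begin{lem}
\begin{enumerate}[{\rm(a)}]
\item A complex $Z\in\Com^\uparrow$ is acyclic if and only if $\hom_A(Z,I)$ is acyclic for all
$I\in\cat I$. A complex $Z\in\Com^\downarrow$ is acyclic if and only if $\hom_{\Ad}(P,Z)$ is acyclic for
all $P\in\cat P$.
\item Every quasi-isomorphism in $\Kup$ or in $\Kdown$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\in\Com^\uparrow$ be acyclic and $X\in\cat C$. Cut $Z_i$ into short exact sequences
$0\to U^j\to Z^j_i\to U^{j+1}\to0$ in~$\widehat{\cat C}$. By~\eqref{C1} we have
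$\Ext^r_{\widehat{\cat C}}(U^j,X)\cong\Ext^{r+1}_{\widehat{\cat C}}(U^{j+1},X)$ for $r>0$. These groups
vanish because $U^j=0$ for $j\gg0$. Hence $\Hom_{A_0}(Z_i,X)$ is acyclic. By~\eqref{eq:frob}, so is
$\hom_A(Z,I)$ for every summand $I$ of a module~$\mathsf I^0(S)$.

Conversely, suppose that all $\hom_A(Z,I)$ are acyclic. By~\eqref{eq:frob}, so are all
$\Hom_{A_0}(Z_i,X)$ with $X\in\cat C$, and each $Z_i$ is contractible by~$(*)$.

The cone of a quasi-isomorphism in $\Kup$ is an acyclic object of~$\Kup$, so it is contractible by~(a)
and~$(*)$. Reversing all arrows in this proof and in~$(*)$ gives the statements for $\Com^\downarrow$
and~$\Kdown$.
\end{proof}

\subsection{}\label{s:ab}
Two conditions of the theorem are phrased in terms of abelianizations, which we recall (see~\cite{Fr}).
An object of~$\underline{\cat I}$ is a morphism $\alpha:I^0\to I^1$ in~$\cat I$. Morphisms are commutative
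squares, modulo those whose component on~$I^0$ factors through~$\alpha$. A module $M\in\Gr^-_A\cat C$ is
viewed as an object of~$\underline{\cat I}$ through an injective copresentation in the exact category
$\Gr^-_A\cat C$. Then $\Hom_{\underline{\cat I}}(M,I)=\hom_A(M,I)$ for $I\in\cat I$.

The objects of~$\cat I$ are injective in~$\underline{\cat I}$, and every object embeds into one of them.
So a complex over $\underline{\cat I}$ is exact precisely when all functors
$\Hom_{\underline{\cat I}}(-,I)$, $I\in\cat I$, make it acyclic. If $\underline{\cat I}$ is not abelian,
we take this as the definition of exactness. The category $\mathcal D^+(\underline{\cat I})$ is the
quotient of the bounded below homotopy category by the exact complexes. The categories
$\overline{\cat P}$ and $\mathcal D^-(\overline{\cat P})$ are defined dually.

\begin{cor}
Let $X\in\cat C$ and $J\in\Kup$. Suppose that there is a chain map $X\to J$ over~$A$ which is bijective in
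internal degree zero. Then $X\cong J$ in $\mathcal D^+(\underline{\cat I})$ if and only if $J_i$ is acyclic
for all $i\ne0$. The dual statement holds for $\Kdown$ and $\mathcal D^-(\overline{\cat P})$.
\end{cor}

\begin{proof}
If these $J_i$ are acyclic, then so is the cone of $X\to J$. This cone is therefore exact
over~$\underline{\cat I}$, by Lemma~\ref{s:split}(a). Conversely, if $X\cong J$ in
$\mathcal D^+(\underline{\cat I})$, then $\hom_A(X,\mathsf I^0(S))$ and $\hom_A(J,\mathsf I^0(S))$ have the
same homology. For $S$ concentrated in degree $i\neq0$, the first complex is zero and the second is
$\Hom_{A_0}(J_i,S_i)$. As $S_i\in\cat C$ is arbitrary, $J_i$ is contractible by~$(*)$. For the dual
statement, reverse the arrows.
\end{proof}

\section{Semidirect products and the canonical element}\label{S:semi}

\subsection{}\label{s:kos}
Let $H=T(V)/(R)$, where $\dim V<\infty$ and $R\subset V\otimes V$. Fix dual bases $\{v_\alpha\}$ of~$V$ and
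$\{\xi_\alpha\}$ of~$V^*$. As in~\cite{GM}, tensor powers of $V^*$ and $V$ are paired in reverse order;
for instance, $\langle\xi'\otimes\xi,v\otimes v'\rangle=\xi(v)\xi'(v')$. Put
\[
H^!=T(V^*)/(R^\perp),\qquad K_r=\bigcap_{p+q=r-2}V^{\otimes p}\otimes R\otimes V^{\otimes q},
\]
with $K_0=\kk$ and $K_1=V$. Then $H^!_r=K_r^*$.

The right and left Koszul complexes $K\otimes H$ and $H\otimes K$ have differentials induced by
$u\otimes v\otimes h\mapsto u\otimes vh$ and $h\otimes v\otimes u\mapsto hv\otimes u$, where $v\in V$.
Both equal~$\kk$ in internal degree zero. We say that such a complex \emph{resolves~$\kk$} if it is acyclic
in all other internal degrees. This can be tested on the graded duals, which are
\begin{equation}\label{eq:duals}
\begin{aligned}
(K\otimes H)^*&=\bigoplus_{r,s}\Hom_\kk(H_s,H^!_r), &
(\kappa f)(h)&=\sum_\alpha\xi_\alpha f(v_\alpha h),\\
(H\otimes K)^*&=\bigoplus_{r,s}H^!_r\otimes H_s^*, &
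\kappa(e\otimes f)&=\sum_\alpha e\xi_\alpha\otimes v_\alpha f.
\end{aligned}
\end{equation}
Here $\kappa$ is the differential and $(vf)(h)=f(hv)$.

The algebra $H$ is \emph{Koszul} if the module~$\kk$ has a graded free resolution whose $r$th term is
$H\otimes W_r$ with $W_r$ in degree~$r$. We include a proof of the classical criterion
\cite[Theorem~2.6.1]{BGS} for completeness.

\begin{lem}
The algebra $H$ is Koszul if and only if $H\otimes K$ resolves~$\kk$.
\end{lem}

\begin{proof}
Sufficiency is clear. Given a resolution as above, exactness in degrees $0$ and~$1$ identifies $W_0$
with~$\kk$ and $W_1$ with~$V$. Let $r\ge2$, and suppose that the resolution agrees with $H\otimes K$ up to
step $r-1$. In degree~$r$ it begins with $0\to W_r\to V\otimes K_{r-1}\to H_2\otimes K_{r-2}$. So the
differential identifies $W_r$ with $(V\otimes K_{r-1})\cap(R\otimes K_{r-2})=K_r$, and the agreement
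extends to step~$r$.
\end{proof}

\subsection{}\label{s:semi}
From now on $A_0$ is a bialgebra, with comultiplication $a\mapsto a_{(1)}\otimes a_{(2)}$, and $H$ is a
graded right $A_0$-module algebra. The dual of a right module is a left module by
$(a\lact\xi)(v)=\xi(v\ract a)$. Since $R$ is a submodule of $V\otimes V$ and the pairing reverses the
order, $H^!=\bigoplus_r K_r^*$ is a left $A_0^{\mathrm{cop}}$-module algebra. The semidirect products
$A=A_0\ltimes H$ and $\Ad=H^!\rtimes A_0^{\mathrm{cop}}$ are the spaces $A_0\otimes H$ and
$H^!\otimes A_0$, in which both factors are subalgebras and
\begin{equation}\label{eq:cross}
ha=a_{(1)}(h\ract a_{(2)}),\qquad ae=(a_{(2)}\lact e)a_{(1)}\qquad(a\in A_0,\ h\in H,\ e\in H^!).
\end{equation}
For any $A_0$-module $X$ we therefore have
\begin{equation}\label{eq:free}
\Hom_{A_0}(A_s,X)=H_s^*\otimes X,\qquad \Ad_r\otimes_{A_0}X=H^!_r\otimes X=K_r^*\otimes X,
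\end{equation}
where $a\in A_0$ acts on the right-hand sides as $a_{(2)}\otimes a_{(1)}$. Just as in the first formula,
$K_r^*\otimes X=\Hom_{A_0}((K_A)_r,X)$ for the bimodule $(K_A)_r=A_0\otimes K_r\subset A_0\ltimes T(V)$
used in~\cite{GM}. Thus \eqref{C1} and~\eqref{C2} are exactly conditions (II) and~(IV) of
\cite[\S2.6]{GM}.

\subsection{}\label{s:theta}
All the equivariance we need is contained in the first of the following two identities.

\begin{lem}
The element $\theta=\sum_\alpha\xi_\alpha\otimes v_\alpha\in\Ad\otimes_{A_0}A$ satisfies
$a\theta=\theta a$ for all $a\in A_0$. Moreover,
$\sum_{\alpha,\beta}\xi_\alpha\xi_\beta\otimes v_\beta v_\alpha=0$ in $H^!_2\otimes H_2$.
\end{lem}

\begin{proof}
By~\eqref{eq:cross} and the definition of the dual action,
\[
a\theta=\sum_\alpha(a_{(2)}\lact\xi_\alpha)\otimes a_{(1)}v_\alpha
=\sum_\alpha\xi_\alpha\otimes a_{(1)}(v_\alpha\ract a_{(2)})=\theta a.
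\]
Since $H^!_2=R^*$, the second sum is the linear map $R\hookrightarrow V\otimes V\to H_2$, which is zero.
\end{proof}

\section{Koszul duality}\label{S:dual}

\subsection{}\label{s:FG}
For $M\in\Com^\uparrow$ and $N\in\Com^\downarrow$ set
\[
FM=\bigoplus_{r,i,j}\Ad_r\otimes_{A_0}M^j_i,\qquad GN=\bigoplus_{s,i,j}\Hom_{A_0}(A_s,N^j_i).
\]
The displayed summands have homological degree $i+j$, and internal degrees $r-i$ and $-s-i$, respectively.
On these summands define
\begin{equation}\label{eq:d}
\begin{aligned}
d(x\otimes m)&=(-1)^i\Big(x\otimes dm-\sum_\alpha x\xi_\alpha\otimes v_\alpha m\Big),\\
(df)(y)&=(-1)^i\,d(f(y))+\sum_\alpha\xi_\alpha f(v_\alpha y).
\end{aligned}
\end{equation}
Because $a\theta=\theta a$, the first formula is balanced over~$A_0$ and the second is $A_0$-linear
in~$y$. The two maps are visibly linear over $\Ad$ and~$A$, respectively. In each formula both parts square
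to zero, the second one by Lemma~\ref{s:theta}. They anticommute, since only the second one changes the
parity of~$i$. Hence $d^2=0$.

The $p$th term of $FM$ is $\mathsf P^0(T)$ with $T_{-i}=M_i^{p-i}$, and that of $GN$ is $\mathsf I^0(S)$
with $S_{-i}=N^{p-i}_i$. The sum of the two degrees is $j+r$ in~$FM$ and $j-s$ in~$GN$. So
\eqref{eq:bounds} shows that $FM\in\Kdown$ and $GN\in\Kup$, with the same constant~$c$. A homotopy~$t$
induces the homotopy which acts as $(-1)^it$ on the factor $M_i$ or~$N_i$. We obtain functors
\[
F:\Kup\to\Kdown,\qquad G:\Kdown\to\Kup.
\]
They are the functors $(\mathsf{Soc}^+\mathsf I)^\bullet$ and
$(\mathsf{Top}^-\mathsf P^\circledast)^\bullet$ of \cite[\S\S4.2--4.3]{GM}: the terms are the same, and so
are both parts of the differentials, up to the choice of signs in a total complex.

The complexes $N$ and $M$ can be read off from $GN$ and~$FM$. Indeed, $AV=A_{>0}$ and $V^*\Ad=\Ad_{>0}$,
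whence
\begin{equation}\label{eq:soc}
\{f\in GN: Vf=0\}=N,\qquad FM/V^*FM=M.
\end{equation}
Under these identifications the bidegree $(j,i)$ becomes $(i+j,-i)$, and the differential is multiplied
by~$(-1)^i$.

\subsection{}\label{s:unit}
Define natural maps
\[
\eta_M:M\to GFM,\quad \eta_M(m)(y)=1\otimes ym,\qquad\quad
\varepsilon_N:FGN\to N,\quad \varepsilon_N(x\otimes f)=xf(1).
\]
The first one lands in the direct sum because $A_sm=0$ for $s\gg0$. Both are module homomorphisms which
preserve the bidegree. By~\eqref{eq:frob}, it suffices to check that they commute with~$d$ at $y=1$ and at
$x=1$. For $m\in M_i$ and $f\in(GN)_i$, the elements $1\otimes m$ and $f(1)$ have internal degree~$-i$, so
\begin{align*}
(d\,\eta_M(m))(1)&=(-1)^id(1\otimes m)+\sum_\alpha\xi_\alpha\otimes v_\alpha m=1\otimes dm,\\
\varepsilon_N(d(1\otimes f))&=(-1)^i\Big((df)(1)-\sum_\alpha\xi_\alpha f(v_\alpha)\Big)=d(f(1)).
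\end{align*}
Thus $\eta_M$ and $\varepsilon_N$ are chain maps.

Suppose that $M$ and $N$ are concentrated in one internal degree~$i$, so that $V$ and $V^*$ act on them by
zero. By \eqref{eq:duals}, \eqref{eq:free} and~\eqref{eq:d},
\begin{equation}\label{eq:pure}
\begin{aligned}
GFM&=(K\otimes H)^*\otimes M, & d&=\kappa\otimes1+(-1)^r\,1\otimes d,\\
FGN&=(H\otimes K)^*\otimes N, & d&=(-1)^{s+i+1}\kappa\otimes1+(-1)^s\,1\otimes d.
\end{aligned}
\end{equation}
These are tensor products of complexes of vector spaces; the sign in front of~$\kappa$ does not affect its
homology. Moreover, $\eta_M$ is the inclusion of the direct summand $r=s=0$, and $\varepsilon_N$ is the
projection onto the direct summand $r=s=0$.

\begin{prop}
If $K\otimes H$ resolves~$\kk$, then $\eta_M$ is a quasi-isomorphism for all $M\in\Com^\uparrow$.
If $H\otimes K$ resolves~$\kk$, then $\varepsilon_N$ is a quasi-isomorphism for all $N\in\Com^\downarrow$.
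\end{prop}

\begin{proof}
For complexes concentrated in one internal degree this is immediate from~\eqref{eq:pure}. In general,
filter $M$ and $N$ by the subcomplexes of submodules $M_{\ge i}$ and~$N_{\ge i}$. By~\eqref{eq:free}, this
induces filtrations of $GFM$ and $FGN$ which split over~$\kk$ as graded spaces and have subquotients
$GF(M_i)$ and $FG(N_i)$. The former lives in internal degrees $i-r-s\le i$ and vanishes for $i>2c$. The
latter lives in internal degrees $i+r+s\ge i$ and vanishes for $i<-2c$. So all four filtrations are finite
in each internal degree, and the five lemma applies.
\end{proof}

\subsection{}\label{s:main}
For $X\in\cat C$ put
\[
\mathsf I^\bullet(X)=GFX,\qquad \mathsf P^{\circledast\bullet}(X)=FGX.
\]
The $r$th term of the first complex is coinduced from $K_r^*\otimes X$, placed in degree~$-r$. The
$(-s)$th term of the second is induced from $H_s^*\otimes X$, placed in degree~$s$. By~\eqref{eq:pure},
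their differentials are the Koszul differentials up to sign. So these are the complexes denoted by the same
symbols in~\cite{GM}. We can now prove \cite[Theorem~4.5]{GM}.

\begin{thm}
Let $A_0$ be a bialgebra and $H$ a quadratic graded right $A_0$-module algebra with $H_0=\kk$ and
$\dim H_1<\infty$. Suppose that $\cat C\ne0$ satisfies \eqref{C1} and~\eqref{C2} for $A=A_0\ltimes H$ and
$\Ad=H^!\rtimes A_0^{\mathrm{cop}}$. The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $GF\cong\mathrm{Id}$ on $\Kup$.
\item $FG\cong\mathrm{Id}$ on $\Kdown$.
\item $X\cong\mathsf I^\bullet(X)$ in $\mathcal D^+(\underline{\cat I})$ for every $X\in\cat C$.
\item $X\cong\mathsf P^{\circledast\bullet}(X)$ in $\mathcal D^-(\overline{\cat P})$ for every $X\in\cat C$.
\item The algebra $H$ is Koszul.
\end{enumerate}
\end{thm}

The assumption $\cat C\neq0$ is implicit in~\cite{GM}, since for $\cat C=0$ conditions (a)--(d) hold for
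every~$H$.

\begin{proof}
Apply Corollary~\ref{s:ab} to $\eta_X$ and~$\varepsilon_X$. In view of~\eqref{eq:pure} and $\cat C\ne0$,
condition (c) says that $K\otimes H$ resolves~$\kk$, and condition (d) says that $H\otimes K$
resolves~$\kk$. In particular, (d)$\iff$(e) by Lemma~\ref{s:kos}. It remains to prove the cycle
(c)$\implies$(a)$\implies$(d)$\implies$(b)$\implies$(c).

(c)$\implies$(a) and (d)$\implies$(b). By Proposition~\ref{s:unit}, the natural map $\eta$, respectively
$\varepsilon$, is a quasi-isomorphism. By Lemma~\ref{s:split}(b), it is an isomorphism of functors on
$\Kup$, respectively on~$\Kdown$.

(a)$\implies$(d). Choose $X\neq0$ in~$\cat C$. Since $GX\in\Kup$, the complexes $G(FGX)$ and $GX$ are
homotopy equivalent over~$A$. Passing to the vectors killed by~$V$ is an additive functor, so it preserves
homotopy equivalences. By~\eqref{eq:soc}, the complex $FGX=(H\otimes K)^*\otimes X$ has the same bigraded
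homology as~$X$. Hence $H\otimes K$ resolves~$\kk$.

(b)$\implies$(c). For the same~$X$, the complexes $F(GFX)$ and $FX$ are homotopy equivalent over~$\Ad$.
Factor out the image of~$V^*$. By~\eqref{eq:soc}, the complex $GFX=(K\otimes H)^*\otimes X$ has the same
bigraded homology as~$X$. Hence $K\otimes H$ resolves~$\kk$.
\end{proof}

\subsection{}\label{s:der}
We also recover \cite[Corollary~4.6]{GM}, whose second part is stated there for semisimple~$\cat C$.
Let $\mathcal D^\uparrow(\underline{\cat I})$ and $\mathcal D^\downarrow(\overline{\cat P})$ be the
isomorphism closures of $\Kup$ in $\mathcal D^+(\underline{\cat I})$ and of $\Kdown$ in
$\mathcal D^-(\overline{\cat P})$. Let $\mathcal D^\uparrow(\Gr^-_A\cat C)$ and
$\mathcal D^\downarrow(\Gr^+_{\Ad}\cat C)$ be the quotients of the homotopy categories of $\Com^\uparrow$
and $\Com^\downarrow$ by the acyclic complexes.

\begin{cor}
If $H$ is Koszul, then there are equivalences
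\[
\mathcal D^\uparrow(\underline{\cat I})\cong\mathcal D^\downarrow(\overline{\cat P}),\qquad
\mathcal D^\uparrow(\Gr^-_A\cat C)\cong\mathcal D^\downarrow(\Gr^+_{\Ad}\cat C).
\]
\end{cor}

\begin{proof}
By $(*)$ and Lemma~\ref{s:split}(a), the complexes that are factored out have no non-zero morphisms to
objects of~$\Kup$ in the homotopy category. So $\Kup$ embeds fully faithfully into both categories
$\mathcal D^\uparrow$. It is dense in the first by definition, and in the second because
$\eta_M:M\to GFM$ is a quasi-isomorphism. Dually, both categories $\mathcal D^\downarrow$ are equivalent
to~$\Kdown$. Now apply Theorem~\ref{s:main}.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{}
Let $\mathfrak g$ be a Lie algebra and $V$ a finite dimensional $\mathfrak g$-module, with
$v\ract x=-xv$ for $x\in\mathfrak g$. For $A_0=U(\mathfrak g)$ and the Koszul algebra $H=S(V)$, the
algebra~$A$ is the enveloping algebra of the generalized Takiff algebra $\mathfrak g\ltimes V$, and
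$\Ad=\bigwedge V^*\rtimes U(\mathfrak g)$. By~\eqref{eq:free}, condition~\eqref{C2} holds whenever
$\cat C$ is closed under tensoring with finite dimensional modules. For complex semisimple~$\mathfrak g$
this covers the choices made in \cite[\S5]{GM}: the finite dimensional modules, and the projective,
injective or tilting objects of category~$\mathcal O$.

For any $\mathfrak g\ne0$ one may also take for $\cat C$ the finitely generated projective
$U(\mathfrak g)$-modules, with $\widehat{\cat C}$ the category of all modules. Morphism spaces are then
infinite dimensional, so this case is excluded by condition~(I) of~\cite{GM}.

\subsection{}
Condition \eqref{C1} is what allows us to forget~$A_0$, and it cannot be omitted. Let $\kk$ have
characteristic~$2$, let $V$ be the regular module over $A_0=\kk[\mathbb Z/2]$, and take $H=S(V)$. The
category of all finite dimensional $A_0$-modules satisfies~\eqref{C2}. Suppose that $GF(G\kk)$ and $G\kk$
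were homotopy equivalent over~$A$. The identification~\eqref{eq:soc} is $A_0$-linear, so $(FG\kk)_2$ would
be contractible over~$A_0$. Its dual $0\to R\to V\otimes V\to S^2(V)\to0$ would then split. This is
impossible, because $V\otimes V$ is free over the two-dimensional local algebra~$A_0$ and $\dim R=1$.

\end{document}
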